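\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Small cores via resampling: stable matching with arbitrary preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Real matching markets tend to have an almost unique stable matching, but the standard explanations rely on a particular random model of preferences or on a fixed number of colleges. We prove a finite-market bound that holds for all preferences, priorities and capacities. Suppose that students take part independently with probability $p<1$, with $n$ participants on average, and that each knows a random set of colleges of expected size $k$. Then the expected share of students with more than one stable assignment is at most $k/\sqrt{(1-p)n}$. The order $k/\sqrt n$ is attained, so the core is small for all preferences exactly when $k=o(\sqrt n)$. The proof bounds the size of the core by the leave-one-out instability of a bagged admissions cutoff.
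\end{abstract}

\section{Introduction}\label{sec:intro}

A two-sided market may have many stable matchings \citep{gs62}. The size of this set, called the \emph{core}, determines how much the choice of mechanism matters and who can gain by misreporting. In practice the core is very small. In the National Resident Matching Program, \citet{rp99} found that about $0.1\%$ of applicants are affected by which side proposes, and they attributed this to each applicant meeting only a few programs. Theorems supporting this observation draw preferences from a specific random model or keep the number of colleges fixed. \citet{akl17} suggest that small cores should be expected in essentially any market. In this paper, we use an idea from the theory of bagging to determine how small the core must be when preferences are arbitrary.

\subsection{Problem settings}\label{sec:settings}
We first describe the idea that we borrow, and then two standard forms of the small-core problem.

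\paragraph{Problem setting 1 (background): stability of bagging}
Run an algorithm on a random subset $r$ of a data set, and let $\hat w=\E[w^r]$ be its average output. Let $\hat w^{\setminus s}$ be the same average with data point $s$ deleted. If each point lies in $r$ with probability $p$, then
\begin{equation}\label{eq:identity}
\hat w-\hat w^{\setminus s}=\frac{1}{1-p}\,\E\big[w^r\,(\one\{s\in r\}-p)\big].
\end{equation}
\citet{sbw24a,sbw24b} use this identity to show that bagging makes every algorithm with bounded output in a Hilbert space insensitive, on average, to deleting a point. The reason is that one bounded output cannot be strongly correlated with many uncorrelated inclusion indicators. Nothing about the data is assumed.

\paragraph{Problem setting 2: markets with short lists}
\citet{im05} proved the conjecture of Roth and Peranson for one-to-one markets in which every student draws a list of fixed length $k$ from a common popularity distribution. \citet{kp09} extended this to colleges with bounded capacities. In these models the \emph{order} of each list is random as well as its content. Longer lists have been treated for uniformly random preferences \citep{akl17,kmq21} and for utilities with independent private components \citep{lee17}. On the other hand, geographically localized lists can produce large cores \citep{ry24}. Is limited, random acquaintance enough to make the core small, whatever the two sides prefer? If so, how long may the lists be?

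\paragraph{Problem setting 3: college admissions with complete lists}
\citet{al16} draw $n$ students independently from a general distribution and fix the number of colleges. The core shrinks to a point when the limiting continuum market has a unique stable matching, which they prove under a full support condition or for generic capacities. Can these conditions be dropped, and how quickly may the number of colleges grow with $n$?

\subsection{Our contributions}
One bound answers both sets of questions. Fix any preferences, priorities and capacities. Let each student take part with probability $p$ and know college $c$ with probability $\theta_c$, all independently, and put $k=\sum_c\theta_c$. Setting 2 has small $\theta_c$. Setting 3 has $\theta_c=1$, so that $k$ is the number of colleges. With $n$ participants on average, we show that
\[
\E[\text{number of students with more than one stable assignment}]\le k\sqrt{\frac{n}{1-p}}.
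\]
For $p=1/2$, we construct markets in which this expectation has order $\min(k\sqrt n,n)$. The threshold $k\asymp\sqrt n$ is also correct for one-to-one markets, up to a factor $\log^2n$. When the number of students is fixed in advance, the same order of bound holds outside a small set of exceptional market sizes. To our knowledge, these are the first small-core guarantees that allow arbitrary preferences on both sides together with a growing number of colleges.

\paragraph{Outline}
Section~\ref{sec:framework} defines the size of the core, and Section~\ref{sec:bagging} relates it to a bagged algorithm. Section~\ref{sec:main} gives the upper and lower bounds. Section~\ref{sec:fixed} treats markets of fixed size, and Section~\ref{sec:conclusion} lists what remains open. The main proofs are in the Appendix.

\section{Framework: the core of a matching market}\label{sec:framework}

A \emph{profile} consists of a pool of students $[M]=\{1,\dots,M\}$ and a finite set of colleges. College $c$ has a capacity $q_c\ge1$ and a strict priority order on the pool. Student $s$ has a strict ranking $\succ_s$ of the colleges that she finds acceptable, and prefers each of them to being unassigned. If a college finds a student unacceptable, we remove it from her ranking.

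A \emph{market} specifies, in addition, a set $r\subseteq[M]$ of participants and a set $G$ of acquainted student--college pairs. The pair $(s,c)$ is \emph{available} if $s\in r$, $(s,c)\in G$, and $c$ is acceptable to $s$. A matching $\mu$ uses available pairs, assigns each student to at most one college, and respects the capacities. We write $\mu(s)$ for the assignment of $s$, which may be empty, and $\mu(c)$ for the set of students at $c$.

We say that $c$ is \emph{closed to $s$} in $\mu$ if $|\mu(c)|=q_c$ and every member of $\mu(c)$ strictly outranks $s$ at $c$. This makes sense for every student in the pool. The matching $\mu$ is \emph{stable} if $c$ is closed to $s$ whenever $(s,c)$ is available and $c\succ_s\mu(s)$. Every market has a stable matching \citep{gs62}.

\subsection{Defining the size of the core}

\begin{definition}
A pair $(s,c)$ is \emph{contested} if there are stable matchings $\mu,\nu$ with $\mu(s)=c\succ_s\nu(s)$. We write $K_c$ for the number of contested pairs that contain $c$, and $K=\sum_cK_c$.
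\end{definition}

A student with $m$ different stable assignments lies in exactly $m-1$ contested pairs. In particular, $K=0$ if and only if the stable matching is unique.

\subsection{Related notions}
The literature also counts agents with several stable assignments, or agents who can manipulate. A bound on $K$ controls both.

\begin{prop}\label{prop:related}
At most $K$ students have more than one stable assignment. Under any mechanism that returns a stable matching for the reported rankings, at most $K$ students can gain by a unilateral misreport. If all capacities equal one, both statements also hold for colleges.
\end{prop}
\begin{proof}
The first statement is immediate. In a one-to-one market, no misreport gives an agent a better partner than her best stable partner \citep{dgs87}. Splitting each college into seats gives the second statement. When all capacities equal one, the same agents are matched in every stable matching \citep{gs85}. Then $K$ is the number of pairs that occur in some stable matching, minus the size of a stable matching, and this description is symmetric in the two sides.
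\end{proof}

\section{Constructing a bagged cutoff via resampling}\label{sec:bagging}

The profile is fixed and arbitrary throughout. Our results cover random profiles as well, by conditioning. Randomness enters only through $r$ and $G$.

\begin{assumption}\label{asm}
The events $\{s\in r\}$ and $\{(s,c)\in G\}$ are mutually independent, with probabilities $p_s$ and $\theta_{sc}$.
\end{assumption}

We regard the pool as a data set and $r$ as a bag. The base algorithm returns the highest admissions cutoff that a college can sustain in a stable matching.

\begin{definition}[Bagged cutoff]
Fix a college $c$. The \emph{cutoff vector} $w^r\in\{0,1\}^M$ of the market $(r,G)$ has entries
\[
w^r_s=\one\{\text{$c$ is closed to $s$ in some stable matching}\},\qquad s\in[M].
\]
The \emph{bagged cutoff} is $\hat w=\E[w^r]$, and its leave-one-out version is $\hat w^{\setminus s}=\E[w^{r\setminus s}]$. Both expectations are over $r$ and $G$.
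\end{definition}

We need four facts about stable matchings. Parts (c) and (d) below are forms of classical comparative statics \citep{gs85,rs90,brr97}, and we include short proofs.

\begin{lemma}\label{lem:cutoff}
The following hold in every market.
\begin{enumerate}
\item[(a)] If $w^r_s=1$ and $s$ outranks $t$ at $c$, then $w^r_t=1$.
\item[(b)] The entry $w^r_s$ does not depend on whether $(s,c)\in G$.
\item[(c)] For all students $s,t$, we have $w^r_s\ge w^{r\setminus t}_s$.
\item[(d)] If $(s,c)$ is contested, then $w^r_s=1$ and $w^{r\setminus s}_s=0$.
\end{enumerate}
\end{lemma}

By (c) and (d),
\[
\one\{(s,c)\text{ is contested}\}\le\one\{(s,c)\in G\}\,\big(w^r_s-w^{r\setminus s}_s\big).
\]
By (b), the two factors on the right are independent. Taking expectations, we obtain
\begin{equation}\label{eq:link}
\E[K_c]\le\sum_{s}\theta_{sc}\,\big(\hat w_s-\hat w^{\setminus s}_s\big).
\end{equation}
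Thus a large core forces the bagged cutoff to be sensitive to deleting one student. This step uses only that the acquaintance indicators are independent of each other and of $r$.

\section{Main results for independent participation}\label{sec:main}

The right side of \eqref{eq:link} reads a different coordinate for each deleted student, so it calls for stability in the $\ell_\infty$ norm. For constant $p_s$ and $\theta_{sc}$, the Banach space theorem of \citet{sbw24b} applies, at the cost of a factor $\sqrt{\log M}$. Because cutoff vectors are nested, we can avoid this factor by combining \eqref{eq:identity} with a maximal inequality.

Let $\pi_{sc}\le p_s$ be the probability that $s$ takes part and knows some college other than $c$.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{asm}, suppose that all $\pi_{sc}<1$. Then, for every profile and every college $c$,
\[
\E[K_c]\le\left(\sum_s\theta_{sc}^2\,\frac{\pi_{sc}}{1-\pi_{sc}}\right)^{1/2}.
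\]
\end{theorem}

To sum this bound over colleges, define
\[
n=\sum_sp_s,\qquad k=\sum_c\max_s\theta_{sc},\qquad
\delta=\min_s\PP\{\text{$s$ is absent or knows no college}\}.
\]
When $\theta_{sc}$ does not depend on $s$, the parameter $k$ is the expected number of colleges that a student knows.

\begin{corollary}\label{cor:main}
Under Assumption~\ref{asm}, the following hold for every profile.
\begin{enumerate}
\item[(a)] If $\delta>0$, then $\E[K]\le k\sqrt{n/\delta}$. In particular, $\E[K]\le k\sqrt{n/(1-p)}$ if all $p_s\le p<1$.
\item[(b)] If there are $C$ colleges, all $p_s\le p<1$, and each student finds at most $L$ colleges acceptable, then $\E[K]\le\sqrt{CLn/(1-p)}$.
\end{enumerate}
\end{corollary}

Part (b) needs no randomness in the lists at all. It gives a small core whenever the lists are short relative to $n/C$, the number of students per college.

\paragraph{Comparing to prior bounds}
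Consider the model of \citet{im05} with popularity distribution $\mathcal D$, and let each student make a Poisson number of draws, with mean $\lambda$, in place of drawing a list of fixed length. This model satisfies Assumption~\ref{asm} with $\theta_{sc}=1-e^{-\lambda\mathcal D(c)}$, so $k\le\lambda$ and $\delta\ge e^{-\lambda}$. Even with full participation, Corollary~\ref{cor:main} bounds the share $\E[K]/n$ by $\lambda e^{\lambda/2}/\sqrt n$, whereas their bound for general $\mathcal D$ decays logarithmically in $n$. With a constant probability of absence, any $\lambda=o(\sqrt n)$ is allowed. Both conclusions survive if each student orders her list by an arbitrary ranking chosen in advance. For uniformly random preferences, the specialized results cited in Section~\ref{sec:settings} are sharper than ours.

The principle that few agents can be pivotal in a noisy population goes back at least to \citet{as00}, and \citet{swinkels01} uses uncertain participation to study large auctions. Our addition is the reduction \eqref{eq:link} and its sharp analysis.

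\subsection{Results on optimality}
A large core is usually traced to an exact balance between students and seats, which random participation would seem to destroy. The next theorem shows that a market can restore this balance by itself once $k$ is of order $\sqrt n$.

\begin{theorem}\label{thm:lower}
There are absolute constants $a,A>0$ for which the following hold, with $p_s=1/2$ for all $s$.
\begin{enumerate}
\item[(a)] For all integers $k\ge8$ and $q\ge k/a$, there is a profile with $k$ colleges of capacity $q$ and $n\in[kq,2kq]$ such that, when all $\theta_{sc}=1$, the expected number of students with more than one stable assignment is at least $ak\sqrt n$.
\item[(b)] For all large $N$ and $A\sqrt N\log^2N\le k\le N$, there is a profile with $N$ colleges of capacity one and $n\in[N,2N]$ such that, when all $\theta_{sc}=k/N$, with probability at least $1/3$ there are $N$ students with more than one stable assignment.
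\end{enumerate}
\end{theorem}

By part (a) and Corollary~\ref{cor:main}, for $p=1/2$ the worst-case share of such students has order $\min(1,k/\sqrt n)$ among markets with parameter at most $k$. Part (b) shows that the threshold does not depend on having large capacities.

\section{Extension: results for markets of fixed size}\label{sec:fixed}

Many models fix the number of students. In the language of bagging, this corresponds to sampling without replacement.

\subsection{Theoretical guarantee}
Let $r$ be a uniformly random subset of $[M]$ of size $n$. Let the events $\{(s,c)\in G\}$ have probabilities $\theta_{sc}$ and be independent of each other and of $r$. Write $\kappa_n=\E[K]$, and define $k$ as before.

\begin{theorem}\label{thm:fixed}
For every profile,
\[
\sum_{1\le n\le M/2}\big(\kappa_n-2k\sqrt M\big)_+\le\frac{kM}{2}.
\]
Hence, for every $\varepsilon>0$, we have $\kappa_n\le2k\sqrt M+\varepsilon M$ for all but at most $k/(2\varepsilon)$ values of $n\le M/2$.
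\end{theorem}

\subsection{Examples}
Suppose that each student's ranking and priority scores are drawn independently from one distribution, with ties broken at random. We may generate $n$ such students by drawing a pool of $M$ and then subsampling it. By Jensen's inequality, Theorem~\ref{thm:fixed} also holds after averaging over the pool. We focus on sizes $n\in[M/4,M/2]$.

\paragraph{Problem setting 2: short lists}
For bounded $k$, the share $\kappa_n/n$ is at most $4\varepsilon+o(1)$ outside a set of sizes whose cardinality does not grow with the market. This is an analogue, for arbitrary distributions of preferences, of the finding of \citet{akl17} that a large core is a knife-edge event.

\paragraph{Problem setting 3: complete lists}
Here $k=C$ is the number of colleges. Taking $\varepsilon=C/\sqrt M$ gives $\kappa_n/n=O(C/\sqrt n)$ for all but $\sqrt M/2$ sizes. There is no condition on the distribution or the capacities, and the core shrinks whenever $C=o(\sqrt n)$.

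\paragraph{Summary of examples}
The table collects the bounds on $\E[K]/n$, treating $p<1$ as a constant.
\begin{center}
\begin{tabular}{c|c|c|c}
Market & Independent participation & Fixed size & Large core possible at\\\hline\hline
One-to-one, short lists & $O(k/\sqrt n)$ & same, for most $n$ & $k\asymp\sqrt n\log^2n$\\\hline
$C$ colleges, complete lists & $O(C/\sqrt n)$ & same, for most $n$ & $C\asymp\sqrt n$
\end{tabular}
\end{center}

\begin{remark}[On the necessity of exceptional sizes]
Take two colleges of capacity $q$ and two equally likely types of student. Each type prefers a different college, and each college ranks the type that prefers it last. Let $n=2q$, and suppose that the larger type has $q+d$ members. Its preferred college can admit either its top $q$ members, or its top $d$ members together with the whole of the other type. With everyone else at the second college, both matchings are stable, and they differ for $2(q-d)$ students.
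\end{remark}

\section{Conclusion}\label{sec:conclusion}

The small-core phenomenon does not require random preferences. Every contested student is pivotal for a cutoff, and resampling limits how many students can be pivotal. This gives the worst-case order $k/\sqrt n$.

Three questions remain. For one-to-one markets, our upper and lower thresholds differ by a factor $\log^2n$. We do not bound the gains of a college with several seats from misreporting its ranking or its capacity, which \citet{kp09} control in their model. Finally, we count stable assignments without measuring how different they are. When $k\gg\sqrt n$, a student's stable assignments may be numerous and yet close in her ranking.

\appendix

\section{Proofs for independent participation}

\begin{proof}[Proof of Lemma~\ref{lem:cutoff}]
Part (a) follows from the definition. For (b), a matching in which $c$ is closed to $s$ does not use the pair $(s,c)$, and it satisfies the stability condition for that pair. So it is stable with the pair in $G$ if and only if it is stable without.

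For (c), assume that $t\in r$, and start from a stable matching for $r\setminus t$ in which $c$ is closed to $s$. Let $t$ apply to her available colleges in order. A college with a free seat accepts an applicant, and a full college rejects the lowest of its current students and the applicant. A rejected student applies to the next available college below the one that rejected her, if there is one. No application is repeated, so the process ends. Once a college is closed to a student, it stays closed to her. At the end, any available college that a student prefers to her assignment either was closed to her at the start or has rejected her, and in both cases it is closed to her. The final matching is therefore stable for $r$, and $c$ is still closed to $s$.

For (d), let $\mu,\nu$ be stable with $\mu(s)=c\succ_s\nu(s)$. By stability, $c$ is closed to $s$ in $\nu$, so $w^r_s=1$. Now suppose that $c$ is closed to $s$ in a stable matching $\nu'$ for $r\setminus s$. Define
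\[
U=\{t\in r\setminus s:\mu(t)\succ_t\nu'(t)\},\qquad U'=U\cup\{s\},\qquad B=\{\mu(t):t\in U'\}.
\]
For each $t\in U'$, the college $\mu(t)$ is closed to $t$ in $\nu'$. Every $b\in B$ is therefore full in $\nu'$, which gives
\begin{equation}\label{eq:count}
|\nu'(b)\setminus\mu(b)|\ge|\mu(b)\setminus\nu'(b)|\ge|\mu(b)\cap U'|.
\end{equation}
Any $u\in\nu'(b)\setminus\mu(b)$ outranks a member of $\mu(b)$, so $b$ is not closed to $u$ in $\mu$. Stability of $\mu$ gives $\mu(u)\succ_ub=\nu'(u)$, that is, $u\in U$. The sets $\nu'(b)$ are disjoint, so summing \eqref{eq:count} over $B$ yields $|U|\ge|U'|=|U|+1$. This contradiction shows that $w^{r\setminus s}_s=0$.
\end{proof}

The next lemma bounds the correlation between a cutoff and independent indicators. Its main step is the maximal inequality of \citet{ds88}, whose proof we include.

\begin{lemma}\label{lem:max}
Let $\xi_1,\dots,\xi_M$ be independent Bernoulli variables with means $\pi_s$, and let $\alpha_1,\dots,\alpha_M$ be real numbers. Let $w\in\{0,1\}^M$ be a random vector, with any dependence on $\xi$, such that $w_1\ge\dots\ge w_M$. Then
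\[
\E\Big[\sum_s\alpha_sw_s(\xi_s-\pi_s)\Big]\le\Big(\sum_s\alpha_s^2\pi_s(1-\pi_s)\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
Put $X_j=\sum_{s\le j}\alpha_s(\xi_s-\pi_s)$ and $Y_j=\max_{0\le i\le j}X_i$. The sum on the left is at most $Y_M$. Since $Y_j=X_j$ whenever $Y_j>Y_{j-1}$, we have $Y_j^2-Y_{j-1}^2\le2X_j(Y_j-Y_{j-1})$. Summation by parts gives
\[
Y_M^2\le2X_MY_M-2\sum_jY_{j-1}(X_j-X_{j-1}).
\]
The last sum has mean zero, so $\E[(Y_M-X_M)^2]\le\E[X_M^2]$. Hence $\E[Y_M]=\E[Y_M-X_M]\le\E[X_M^2]^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Number the students from lowest to highest priority at $c$. By Lemma~\ref{lem:cutoff}(a), the vector $w^r$ is then nonincreasing. Let $\xi_s$ indicate that $s$ takes part and knows some college other than $c$. These variables are independent, with means $\pi_{sc}$.

If $\xi_s=0$, then $w^r_s=w^{r\setminus s}_s$. Indeed, by Lemma~\ref{lem:cutoff}(b) we may delete $(s,c)$ from $G$, after which $s$ has no available pair. It follows that
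\[
\big(w^r_s-w^{r\setminus s}_s\big)(\xi_s-\pi_{sc})=(1-\pi_{sc})\big(w^r_s-w^{r\setminus s}_s\big).
\]
The entry $w^{r\setminus s}_s$ depends only on the other students, so it is independent of $\xi_s$. Taking expectations gives the following form of \eqref{eq:identity}:
\[
\hat w_s-\hat w^{\setminus s}_s=\frac{1}{1-\pi_{sc}}\,\E\big[w^r_s(\xi_s-\pi_{sc})\big].
\]
Substitute this in \eqref{eq:link}, and apply Lemma~\ref{lem:max} with $\alpha_s=\theta_{sc}/(1-\pi_{sc})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (a), we have $\pi_{sc}/(1-\pi_{sc})\le p_s/\delta$, so $\E[K_c]\le(\max_s\theta_{sc})\sqrt{n/\delta}$. For (b), set $\theta_{sc}=0$ on unacceptable pairs, which does not change the market. Let $n_c$ be the sum of $p_s$ over the students who find $c$ acceptable. Then $\E[K_c]\le\sqrt{n_c/(1-p)}$ and $\sum_cn_c\le Ln$. The claim follows by Cauchy--Schwarz.
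\end{proof}

\section{Proofs of the lower bounds}

Both constructions have $N$ seats in total. The pool contains $2N$ \emph{regular} students and $J=\lceil8\sqrt N\rceil$ \emph{special} students, the latter numbered $1,\dots,J$. Thus $n=N+J/2\in[N,2N]$ for large $N$. The special students drop out one at a time as the cutoffs rise, until the number of remaining students equals the number of seats.

Let $R$ be the number of regular participants, and put $d=N-R$. Let $\mathcal E$ be the event that $1\le d\le2\sqrt N$ and more than $2\sqrt N$ special students take part. The variable $d$ is symmetric, has variance $N/2$, and equals zero with probability $o(1)$. By Chebyshev's inequality, $\PP(\mathcal E)\ge7/16-o(1)$. On $\mathcal E$, we can choose $j\in\{1,\dots,J-1\}$, as a function of $r$, such that
\begin{equation}\label{eq:j}
\text{exactly $d$ special participants have number greater than $j$.}
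\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Put $N=kq$, and label the colleges $0,\dots,k-1$. Place the regular students at equally spaced points of the circle $\mathbb R/k\mathbb Z$. A regular student at $y$ has \emph{score} $(y-c)\bmod k\in[0,k)$ at college $c$, and finds all colleges acceptable. Special student $i$ accepts only college $0$, where her score is $\tau_i=2+i\Delta$, with $\Delta=(k-5)/J$. Students prefer lower scores. Colleges prefer higher scores, and break ties arbitrarily. For large $N$ we have $\sqrt N/24\le q\Delta\le\sqrt N/8$.

Consider the following two conditions on the regular participants.
\begin{enumerate}
\item[(i)] Every arc of length $x\le k$ contains between $qx-q/2$ and $qx+q/2$ of them.
\item[(ii)] Every arc $(\tau_i,\tau_{i+1})$ contains at least $q\Delta/2$ of them.
\end{enumerate}
By Kolmogorov's maximal inequality, (i) fails with probability $O(N/q^2)=O(a)$. By Hoeffding's inequality, (ii) fails with probability at most $Je^{-\Omega(\sqrt N)}$. Taking $a$ small forces $N$ to be large and $2\sqrt N\le q/2$. Then $\mathcal E$, (i) and (ii) hold together with probability at least $1/3$. Assume that they do.

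\emph{A family of matchings.} Take any $z\in(\tau_j,\tau_{j+1})$ that is not the position of a student, so that $2<z<k-3$. Lift the regular participants periodically to the real line, and let $y_1<y_2<\cdots$ be the points above $z$. Block $0$ consists of the first $q-d$ points, and each of blocks $1,\dots,k-1$ consists of the next $q$. These blocks contain $N-d=R$ points, so they represent each regular participant once. Let block $i+k$ be block $i$ translated by $k$. The matching $\mu_z$ assigns block $i$ to college $i$ for $0\le i<k$, and adds the $d$ students in \eqref{eq:j} to college $0$. Every college is full.

By (i), $|y_m-z-m/q|\le1/2$ for $m\le R$. Since $d\le q/2$, every point $y$ of block $i$ satisfies $y-i\in[z-1,z+3/2]\subset(0,k)$. Its score at college $i\bmod k$ is therefore $y-i$.

\emph{Stability.} Consider a point $y$ of block $i<k$. The colleges that this student prefers to her own are $i'\bmod k$, for the integers $i'$ with $i<i'\le y$. Her score at such a college is $y-i'$. All points of block $i'$ exceed $y$, so those students have higher scores there. If the college is $0$, then $i'=k$ and her score is $y-k<z$, which is also below the scores of its special students. Finally, an unassigned special participant has score below $z$, while everyone at college $0$ has score above $z$. So $\mu_z$ is stable.

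\emph{Counting.} Let $h$ be the number of regular participants in $(\tau_j,\tau_{j+1})$. By (ii), we have $\sqrt N/48\le h\le2q\Delta+1\le q/2$. Moving $z$ from one end of this interval to the other shifts every block by $h$ places. Each block has at least $q/2$ members, so $h$ members of each block change college. The expected number of students with two stable assignments is thus at least $k\sqrt N/144$, which is at least $ak\sqrt n$ for small $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Give each student--college pair an independent uniform score in $[0,1]$. Students prefer lower scores and colleges prefer higher scores. Regular students accept every college. Special student $i$ accepts only the colleges at which her score is at most $i/J$. It suffices to prove the claim for this random profile, since we can then fix the scores by averaging.

Condition on a set $r$ for which $\mathcal E$ holds. Let $S$ consist of the regular participants and the $d$ students in \eqref{eq:j}, so that $|S|=N$. Let $I$ be either open half of the interval $(j/J,(j+1)/J)$. Put $m=\lceil\log_2N\rceil$, and divide $I$ into equal intervals $I_1<\dots<I_{2m}$. Let $G_l$ be the bipartite graph of acquainted pairs between $S$ and the colleges whose scores lie in $I_l$. Its edges are independent, each with probability $\rho=k/(4mJN)$. For $A$ large enough, $\rho\ge10(\log N)/N$.

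\emph{Expansion.} Put $H=\lfloor N/2\rfloor+1$. For $1\le x\le N/2$, the probability that some set of $x$ vertices on a given side of $G_l$ has fewer than $\min(2x,H)$ neighbors is at most
\[
N^x\cdot N^{2x}\cdot e^{-\rho xN/2}\le N^{-2x}.
\]
A larger set contains a subset of size $\lfloor N/2\rfloor$. So with probability $1-o(1)$, for both choices of $I$ and all $l$, every set $X$ on either side has at least $\min(2|X|,H)$ neighbors in $G_l$. Assume that this holds.

\emph{A perfect matching.} Let $\mu$ be a stable matching of the market restricted to available pairs with scores in $I$. All such pairs involve students of $S$. Suppose that $\mu$ is not a perfect matching between $S$ and the colleges. Then some student of $S$ and some college are unmatched.

For $0\le l\le m$, let $X_l$ be the set of students in $S$ who are unmatched or whose matched score lies in one of the top $l$ subintervals. Thus $|X_0|\ge1$. A student of $X_l$ prefers every neighbor in $G_{2m-l}$ to her assignment. By stability, each such neighbor is matched with a score in one of the top $l+1$ subintervals. Hence $X_{l+1}$ contains at least $\min(2|X_l|,H)$ matched students. By induction, more than $N/2$ pairs of $\mu$ have scores in the upper half of $I$. The same argument, starting from the unmatched college and using $G_1,\dots,G_m$, gives more than $N/2$ pairs with scores in the lower half. This is impossible, so $\mu$ is perfect.

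\emph{Stability in the full market.} If an available pair has a score below $I$, its college is closed to its student. If it has a score above $I$, its student belongs to $S$ and prefers her own college. So $\mu$ is stable in the full market. The two choices of $I$ give stable matchings that both cover $S$ and have no pair in common. This happens with probability at least $7/16-o(1)\ge1/3$.
\end{proof}

\section{Proof for markets of fixed size}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Fix a college $c$, number the students from lowest to highest priority at $c$, and write $\theta=(\theta_{sc})_s$. Let $r_0\subset r_1\subset\cdots$ be the initial segments of a uniformly random ordering of the pool. Define
\[
\Phi_n=\sum_s\theta_{sc}\,\E[w^{r_n}_s],\qquad
\Gamma_n=\sum_s\theta_{sc}\,\E\big[w^{r_n}_s\,(\one\{s\in r_n\}-n/M)\big].
\]
By Lemma~\ref{lem:cutoff}(c), the sequence $\Phi_n$ is nondecreasing. It takes values in $[0,\|\theta\|_1]$.

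We first show that $\Gamma_n\le\|\theta\|_2$. Put $p=n/M$, let $T\sim\mathrm{Binomial}(M,p)$ be independent of everything else, and set $\xi_s=\one\{s\in r_T\}$. The $\xi_s$ are independent Bernoulli variables with mean $p$, and
\[
\E\big|\one\{s\in r_n\}-\xi_s\big|=\frac{\E|T-n|}{M}\le\sqrt{\frac{p(1-p)}{M}}.
\]
Replace $\one\{s\in r_n\}$ by $\xi_s$ in $\Gamma_n$, and apply Lemma~\ref{lem:max}. Since $\|\theta\|_1\le\sqrt M\|\theta\|_2$, we get $\Gamma_n\le2\sqrt{p(1-p)}\,\|\theta\|_2\le\|\theta\|_2$.

Now let $1\le n\le M/2$ and $p'=(n-1)/M$. The law of $r_n\setminus s$ given $s\in r_n$ equals the law of $r_{n-1}$ given $s\notin r_{n-1}$. Therefore
\begin{align*}
\sum_s\theta_{sc}\,\E\big[\one\{s\in r_n\}\,w^{r_n}_s\big]&=p\,\Phi_n+\Gamma_n,\\
\sum_s\theta_{sc}\,\E\big[\one\{s\in r_n\}\,w^{r_n\setminus s}_s\big]
&=\frac{p}{1-p'}\sum_s\theta_{sc}\,\E\big[\one\{s\notin r_{n-1}\}\,w^{r_{n-1}}_s\big]
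=p\,\Phi_{n-1}-\frac{p}{1-p'}\,\Gamma_{n-1}.
\end{align*}
The difference of these two lines is the right side of \eqref{eq:link}. As $p\le1/2$ and $p/(1-p')\le1$,
\[
\E[K_c]\le2\|\theta\|_2+\tfrac12(\Phi_n-\Phi_{n-1}).
\]
Summed over colleges, the first term is at most $2k\sqrt M$. The second term is nonnegative and telescopes in $n$, so its sum over all sizes and all colleges is at most $\frac12\sum_{s,c}\theta_{sc}\le kM/2$. This proves the displayed inequality, and the bound on the number of exceptional sizes follows from it.
\end{proof}

\end{document}
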